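\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\half}{\tfrac12}

\title[Ext-vanishing for GGP models without temperedness]
{Ext-analogues of Gan--Gross--Prasad models vanish in the absence of an excess pole}
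\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the temperedness hypothesis from the Ext-vanishing theorem for Bessel models of $p$-adic orthogonal and unitary groups. For two arbitrary irreducible representations, the higher Ext spaces vanish whenever the pole of the tensor product L-function at $s=\frac12$ has the smallest order allowed by the infinitesimal characters. Under the same condition the Hom space vanishes too, unless both L-parameters are generic. We show that this condition defines the largest open set of L-parameters on which these two conclusions hold. For all pairs, we bound the degrees of the non-zero Ext spaces by the order of the pole of the adjoint L-function at $s=1$.
\end{abstract}

\maketitle

\textit{Keywords}: Branching laws, Ext spaces, non-tempered representations, local L-functions

\textit{2020 Mathematics subject classification}: 11F70, 22E50

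\section{Problem and set up}

Fix a $p$-adic field $F$ of characteristic zero, and let $E$ be $F$ or a quadratic field extension. Consider a non-degenerate Hermitian space $V$ over $E$, and a non-degenerate subspace $W$ whose orthogonal complement is the sum of an anisotropic line and some hyperbolic planes. The isometry groups $G=G(V)$ and $H=G(W)$ are full orthogonal groups or unitary groups. The pair determines a unipotent subgroup $U\subset G$ normalized by $H$ and an $H$-invariant character $\mu$ of $U$ \cite[\S12]{GGP1}. For a representation $\pi$ of $G$ we write $\pi_\mu$ for its $(U,\mu)$-coinvariants; in codimension one this is $\pi|_H$. Given irreducible representations $\pi$ of $G$ and $\sigma$ of $H$, we study the spaces
\[
\Ext^i_H(\pi_\mu,\sigma^\vee).
\]
The space in degree zero is the Gan--Gross--Prasad model.

Prasad \cite{Pr1} conjectured that the spaces in positive degree vanish when $\pi$ and $\sigma$ are tempered, and R.~Chen \cite{Che} proved this. Prasad \cite[Thm.~9.3]{Pr2} deduced the same for standard modules, and so for representations with generic L-parameters. For general linear groups these results are due to Chan--Savin \cite{CS} and Chan \cite{Cha2}. Outside the generic case the vanishing often fails. Much of the work there concerns representations of Arthur type: see \cite{GGP2,CCW} for Hom spaces, and \cite{Cha1,Qa,CQ} for Ext spaces of general linear groups.

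Our aim is a vanishing theorem for arbitrary irreducible representations. Let $M$ and $N$ be the L-parameters of $\pi$ and $\sigma$. Put
\begin{align*}
a(M)&=\text{order of the pole of $L(s,M,\Ad)$ at $s=1$},\\
b(M,N)&=\text{order of the pole of $L(s,M\otimes N)$ at $s=\half$}.
\end{align*}
Recall that $M$ is \emph{generic} if $a(M)=0$. The parameters with the same infinitesimal character as $M$ carry the closure order $\le$. The largest one, $M^\gen$, is the only generic one. We order pairs componentwise, and define the \emph{excess}
\[
e(M,N)=b(M,N)-b(M^\gen,N^\gen)\ \ge 0 .
\]

\begin{Thm}\label{T:Main}
Let $\pi$ and $\sigma$ be irreducible, with L-parameters $M$ and $N$.
\begin{enumerate}
\item If $e(M,N)=0$, then
\[
\Ext^i_H(\pi_\mu,\sigma^\vee)=0\qquad\text{for all } i\ge1 .
\]
If in addition $M$ or $N$ is not generic, then $\Hom_H(\pi_\mu,\sigma^\vee)=0$.
\item In general, $\Ext^i_H(\pi_\mu,\sigma^\vee)=0$ for $i>a(M)+a(N)$. More precisely, if this space is non-zero for some $i\geq1$, then there is a chain $(M,N)=(M_1,N_1)<\dots<(M_i,N_i)$ of pairs with positive excess.
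\end{enumerate}
\end{Thm}

\begin{Rmk}\
\begin{enumerate}
\item Generic pairs, and in particular tempered pairs, have excess zero. So does every pair for which $L(s,M\otimes N)$ is holomorphic at $s=\half$. Thus a distinguished pair with non-generic parameter always produces a pole at $s=\half$. This agrees with the L-function computations for relevant Arthur parameters in \cite[\S3]{GGP2}.
\item The excess can vanish although there is a pole. For example, if $W$ has codimension one and $M$ is irreducible and tempered, then $e(M,N)=0$ for every $N$, by \eqref{E:h} below. So the theorem contains the Ext-vanishing behind the projectivity result \cite[Thm.~1.3]{Che} for such $M$.
\item The bound in (2) is attained in every rank $n\ge2$. Take the split groups $\mathrm O_{2n+1}\supset \mathrm O_{2n}$ and the trivial representation $\pi$, for which $a(M)=n$. Since $\Ext^n_{\mathrm{SO}_{2n}}(1,\mathrm{St})\ne0$ \cite[Ch.~X]{BW}, we can take for $\sigma$ a suitable extension of the Steinberg representation.
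\end{enumerate}
\end{Rmk}

The condition $e(M,N)=0$ is open: it passes to all larger pairs. Our second result says that no larger open set will do. Let $M_{np}$ denote the part of $M$ supported outside the good lines (Section \ref{SS:Seg}).

\begin{Thm}\label{T:Converse}
Suppose that $e(M,N)>0$. Then there are irreducible representations $\pi'$ and $\sigma'$ of a relevant pure inner form of $(G,H)$, whose parameter $(M',N')\ge(M,N)$ is not generic, such that
\[
\Ext^i(\pi'_\mu,\sigma'^\vee)\neq0\qquad\text{for } i=0\text{ or } i=1 .
\]
If $b(M_{np},N_{np})>b(M^\gen_{np},N^\gen_{np})$, one can take $i=1$.
\end{Thm}

One cannot always take $i=1$. For $\mathrm O_3\supset\mathrm O_2$ with $\mathrm O_2$ compact, the pair of trivial representations has excess one, and there are no higher Ext spaces. We do not compute the individual Ext spaces when the excess is positive.

The proof takes as input the tempered vanishing theorem and the tempered Gan--Gross--Prasad conjecture. It uses the Mackey theory of \cite[\S15]{GGP1} and \cite{MW}, and the switching of the two groups as in \cite{Che}. We first treat the case $b(M,N)=0$. To allow poles, we deform one inducing segment. The homology then becomes a torsion module over a discrete valuation ring, and we compute its length by an Euler characteristic.

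We close this section with notation. Representations are smooth and complex. We write $\GL_k$ for $\GL_k(E)$, $\nu$ for $|\det|_E$, and $\times$, $\rtimes$ for normalized induction. The letter $\rho$ denotes an irreducible unitary supercuspidal representation of some $\GL_k$, and also its parameter. The $n$-dimensional irreducible representation of $\mathrm{SL}_2(\C)$ is $S_n$, and $A^*$ is the conjugate dual of $A$. For a representation $\tau$ of $\GL_k$, $\tau^{(j)}$ is the $j$-th Bernstein--Zelevinsky derivative and $\Wh(\tau)=\tau^{(k)}$.

\section{Preparations for the proofs}

\subsection{Segments and L-parameters}\label{SS:Seg}

For real $u\le v$ with $v-u\in\Z$, put
\[
[u,v]_\rho=\rho\nu^{(u+v)/2}S_{v-u}.
\]
We use the same symbol for the corresponding essentially square-integrable representation, and call it a \emph{segment} with \emph{centre} $(u+v)/2$. Note that its support consists of the $\rho\nu^t$ with $t=u+\half,\dots,v-\half$. The segment $[u,u]_\rho$ is empty. The Jacquet modules of $[u,v]_\rho$ are the $[c,v]_\rho\boxtimes[u,c]_\rho$. Its derivatives are the $[c,v]_\rho$, which we call its \emph{heads}.

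Segments $\delta_1=[u_1,v_1]_\rho$ and $\delta_2=[u_2,v_2]_\rho$ are \emph{linked} if $u_2-u_1\in\Z$ and, up to order, $u_1<u_2\le v_1<v_2$. Then $\delta_1\times\delta_2$ has two constituents: $(\delta_1\cup\delta_2)\times(\delta_1\cap\delta_2)$, and a representation $L(\delta_1,\delta_2)$ with $\Wh=0$.

Let $A$ be a sum of segments and $J=[y,x]_\rho$. Write $n_{\rho,t}(A)$ for the multiplicity of $\rho\nu^t$ in the support of $A$. Write $r_J(A)$ for the number of summands whose support contains both $\rho\nu^y$ and $\rho\nu^x$. The usual formula for the L-function of two segments gives
\begin{equation}\label{E:h}
\begin{split}
h_J(A):=b(A,J^\vee)&=\#\{[u,v]_\rho\subset A:\ u<y<v<x,\ y-u\in\half+\Z\}\\
&=n_{\rho,y}(A)-r_J(A).
\end{split}
\end{equation}
In particular $b(\delta,\delta')=0$ if the centres of $\delta$ and $\delta'$ have sum $\ge0$. If $A=A^*$, then $r_J(A)=r_{J^*}(A)$, so $b(A,J)-b(A,J^*)$ depends only on the support of $A$.

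An L-parameter of $G$ is a conjugate self-dual sum of segments, of a dimension and sign prescribed by $V$, and of prescribed determinant if $E=F$. The parameters of $G$ and $H$ have opposite signs. We write $M\le M'$ if the supports agree and $r_J(M)\le r_J(M')$ for all $J$. By \eqref{E:h}, this implies $b(M,B)\ge b(M',B)$ for every $B$.

The parameters with a given support are the orbits in a Vogan variety. This is a product of representation spaces of quivers of type $A$, some of them symmetric, and the $r_J$ are the ranks. Hence $\le$ is the closure order \cite[Thm.~7.1]{BC}. The codimension of the orbit of $M$ is $a(M)$; see \cite{CDFZ}. So there is a unique generic $M^\gen\ge M$, and $M<M'$ implies $a(M)>a(M')$.

A \emph{line} is a set $\{\rho\nu^t:t\in t_0+\Z\}$. It is \emph{good} for $G$ if it supports a conjugate self-dual segment with the sign of the parameters of $G$. A segment is good if its line is good. Thus $\delta$ is good for $G$ if and only if $(\nu^{1/2}\delta)^\vee$ is good for $H$. Let $R_\rho(M)$ be the set of $p>0$ such that $[-p,p]_\rho$ is a good summand of $M$. If $\delta=[w,q]_\rho$ is good for $G$, $|w|<q$, and $N$ is tempered, then \eqref{E:h} gives
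\begin{equation}\label{E:radii}
b(\delta+\delta^*,N)=\#\big(R_{\rho^\vee}(N)\cap(|w|,q)\big),
\end{equation}
counted with multiplicity. Here $R_{\rho^\vee}(N)\subset q+\half+\Z$, while $R_\rho(M)\subset q+\Z$.

We use three operations on a parameter $M$.
\begin{itemize}
\item[(A)] Suppose $\delta_1+\delta_2+\delta_1^*+\delta_2^*\subset M$, where $\delta_1,\delta_2$ are linked, and either both have positive centre or both are not good. Replace $\delta_1,\delta_2$ by their union and intersection, and likewise $\delta_1^*,\delta_2^*$.
\item[(B)] Suppose $\delta=[w,q]_\rho$ is a good summand with $-q<w\le0$. Replace $\delta+\delta^*$ by $[-q,q]_\rho+[w,-w]_\rho$.
\item[(C)] Suppose $\delta=[w,q]_\rho$ is a good summand, $p\in R_\rho(M)$, and $0<w\le p<q$. Replace $\delta+\delta^*+[-p,p]_\rho$ by $[w,p]_\rho+[-p,-w]_\rho+[-q,q]_\rho$.
\end{itemize}

\begin{Lem}\label{L:Ops}
Each operation strictly increases $M$, and $M$ is generic if and only if none applies. If $M$ is generic, $J=[y,x]_\rho$, and $\rho\nu^y$ lies on a good line, then $r_J(M)=\min\{n_{\rho,t}(M):t=y,y+1,\dots,x\}$.
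\end{Lem}

\begin{proof}
Each operation is a succession of union-intersection moves, so it increases $M$. Suppose that none applies. Since (B) does not apply, every good summand $[u,v]_\rho$ of non-zero centre has $u>0$ or $v<0$. Since (A) and (C) do not apply, no two good summands are linked. This gives the formula for $r_J$.

Write $M=\sum_i(\delta_i+\delta_i^*)+M_d$ with $M_d$ discrete. Then $L(s,M,\Ad)$ is a product of Rankin--Selberg factors, and of symmetric square, exterior square or Asai factors of single summands. A Rankin--Selberg factor has a pole at $s=1$ only if it comes from two linked summands, other than a pair $\delta_i,\delta_i^*$. There are no such summands. The other factors have a pole there only if some $\delta_i$ is good and linked to $\delta_i^*$, which is excluded as well.
\end{proof}

\subsection{Local Langlands correspondence}

As in \cite{Che}, we rely on the local Langlands correspondence for $G$ \cite{Ar,Mok,KMSW,Moe,AG,CZ}. It attaches to $\pi$ a parameter $M$, and a sign $\eta_\pi(J)$ to each good summand $J$ of centre zero. By convention the empty segment is a summand, with sign $1$.

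An \emph{induced module} is a representation $X=\delta_1\times\dots\times\delta_r\rtimes\pi_0$, where the $\delta_i$ are segments and $\pi_0$ is irreducible tempered with parameter $M_0$. Its \emph{parameter} is $\sum(\delta_i+\delta_i^*)+M_0$. We call $X$ \emph{ordered} if the centres are non-increasing and $\geq0$, and \emph{standard} if moreover they are $>0$. Every irreducible $\pi$ is the unique irreducible quotient $L(\delta_1,\dots,\delta_r;\pi_0)$ of a standard module $S(\pi)$, and the unique irreducible submodule of $\delta_1^*\times\dots\times\delta_r^*\rtimes\pi_0$. We write $K(\pi)$ for the kernel of $S(\pi)\to\pi$. We need the following properties.

\begin{itemize}
\item[(\textbf{L.1})] The parameter of $\pi$ is that of $S(\pi)$. If $\delta$ has centre zero, the tempered representations with parameter $\delta+\delta^*+M_0$ are the summands of the $\delta\rtimes\pi_0$, where $\pi_0$ has parameter $M_0$. If $\delta$ is not good, $\delta\rtimes\pi_0$ is irreducible. Discrete series correspond to discrete parameters.
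\item[(\textbf{L.2})] Let $\pi$ be a discrete series. If $\pi$ embeds in some $\rho\nu^{q-1/2}\rtimes\pi'$ with $\pi'$ irreducible, then $q\ge1$ and $q\in R_\rho(M)$. Conversely, let $q\in R_\rho(M)$ with $q\ge1$. Such an embedding exists unless $[1-q,q-1]_\rho\subset M$ and
\[
\eta_\pi([1-q,q-1]_\rho)\ne\eta_\pi([-q,q]_\rho).
\]
When it exists, $\pi'$ is tempered, and its parameter is obtained from $M$ by replacing $[-q,q]_\rho$ with $[1-q,q-1]_\rho$.
\end{itemize}
Property (\textbf{L.2}) is due to M{\oe}glin; see \cite{Moe}, \cite[\S7]{Xu}, and \cite[\S3.4]{MR} for non-quasi-split groups. By induction down to the cuspidal support, the two properties imply that supports are compatible with induction. That is, if $\pi$ is a constituent of $\tau\rtimes\pi'$, then the support of $M$ is the sum of the supports of $\tau$, $\tau^*$ and the parameter of $\pi'$.

\subsection{Jacquet modules}

Write $\Jac_j$ for the normalized Jacquet functor to the Levi subgroup $\GL_j\times G(V')$; it is zero if there is no such subgroup. Let $X=\delta_1\times\dots\times\delta_r\rtimes\pi_0$ with $\delta_i=[u_i,v_i]_{\rho_i}$. By Tadi\'c's formula \cite[\S1]{MT}, the sum of the semisimplified $\Jac_jX$ is
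\begin{equation}\label{E:Tadic}
\sum\Big(\prod_i [c_i',v_i]_{\rho_i}\times[u_i,c_i]_{\rho_i}^*\Big)\times\lambda_0\ \boxtimes\ \Big(\prod_i[c_i,c_i']_{\rho_i}\Big)\rtimes\pi_0' .
\end{equation}
Here $u_i\le c_i\le c_i'\le v_i$, and $\lambda_0\boxtimes\pi_0'$ runs over the constituents of the Jacquet modules of $\pi_0$. The first factor is thus a product of $\lambda_0$ with heads of the $\delta_i$ and $\delta_i^*$.

Embed $\lambda_0$ in a product $\delta'_1\times\dots\times\delta'_k$ of segments with non-decreasing centres. Then $\delta_1'$ occurs in a Jacquet module of $\pi_0$. By Casselman's criterion,
\begin{equation}\label{E:Cas}
\text{all the $\delta'_i$ have centre $\ge0$.}
\end{equation}

\begin{Lem}\label{L:Jac}
Let $X$ be an induced module with parameter $M$, and $J=[y,x]_\rho$. Let $\lambda\boxtimes\pi'$ be a constituent of a Jacquet module of $X$, with $\lambda$ supported in $\{\rho\nu^t:t\in y+\Z,\ t<x\}$.
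\begin{enumerate}
\item If $x+y\le0$, then $\rho\nu^y$ occurs at most $h_J(M)$ times in the support of $\lambda$.
\item If the support of $\lambda$ is multiplicity free with least element $\rho\nu^y$, then $h_J(M)>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use \eqref{E:Tadic}. If $\rho\nu^y$ comes from a head of a summand $[u,v]_\rho$, then $u<y<v<x$, so this summand is counted by $h_J(M)$.

In (1), $\rho\nu^y$ cannot come from $\lambda_0$. Indeed, a segment $\delta_i'=[u,v]_\rho$ containing it would have $u+v<y+x\le0$, against \eqref{E:Cas}.

In (2) we may assume, by (\textbf{L.1}), that $\pi_0$ is a discrete series. If $\rho\nu^y$ comes from $\lambda_0$, then $\delta_1'=[y-\half,v]_\rho$ with $y<v<x$, and $-v<y$ by \eqref{E:Cas}. As $\rho\nu^{v-1/2}$ occurs in a Jacquet module of $\pi_0$, (\textbf{L.2}) shows that $[-v,v]_\rho\subset M$. This summand is counted by $h_J(M)$.
\end{proof}

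The next statement is familiar from the geometry of Hecke algebras (see \cite{So}). We give a direct proof.

\begin{Lem}\label{L:Closure}
Every constituent of an induced module with parameter $M$ has parameter $\ge M$. If $\pi$ has parameter $M$, every constituent of $K(\pi)$ has parameter $>M$.
\end{Lem}

\begin{proof}
Let $\pi'$ be a constituent, with parameter $M'$. The supports of $M$ and $M'$ agree, and $r_J=r_{J^*}$ on both. So it suffices to show $h_J(M')\le h_J(M)$ for $J=[y,x]_\rho$ with $x+y\le0$.

Embed $\pi'$ in $\delta_1\times\dots\times\delta_r\rtimes\pi_0'$, with negative non-decreasing centres and $\pi_0'$ tempered. The summands counted by $h_J(M')$ have negative centre, so they are among the $\delta_i$. Call $\delta_i=[u,v]_\rho$ \emph{low} if it lies on the line of $\rho\nu^y$ and $v<x$. A segment which precedes a low one and is not low either lies on another line or contains the low one. In both cases the two commute. We can therefore move all low segments to the front. Frobenius reciprocity gives a constituent $\lambda\boxtimes\pi''$ of a Jacquet module of $\pi'$, where $\lambda$ has the support of their product. This support contains $\rho\nu^y$ exactly $h_J(M')$ times, and Lemma \ref{L:Jac}(1) applies.

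For the last assertion, recall that the constituents of $K(\pi)$ have Langlands exponents different from those of $\pi$.
\end{proof}

In particular, standard modules with generic parameter are irreducible. Also, in the Grothendieck group, $\pi$ is an integral combination of standard modules with parameters $\ge M$.

\subsection{Mackey theory and role switching}

From now on $V$ and $W$ vary in their Witt towers. Whichever space is smaller embeds in the other, with a complement of the kind considered in Section 1. For representations $\pi$ of $G(V)$ and $\sigma$ of $G(W)$, define $\HH_*(\pi,\sigma)$ to be the smooth homology
\[
H_*(G(W),\pi_\mu\otimes\sigma)\ \text{ if }\dim V>\dim W,\qquad H_*(G(V),\pi\otimes\sigma_\mu)\ \text{ otherwise.}
\]
In the first case $\HH_i(\pi,\sigma)$ is dual to $\Ext^i_H(\pi_\mu,\sigma^\vee)$. The definition is symmetric, so all statements below may be used with the two sides exchanged.

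For representations of finite length these spaces are finite dimensional, and vanish in large degree \cite{Pr1,AS}. We write $\EP(\pi,\sigma)$ for the Euler characteristic and $m(\pi,\sigma)$ for $\dim\HH_0(\pi,\sigma)$. The pair is \emph{distinguished} if $m(\pi,\sigma)\neq0$. We say that a graded space is \emph{glued} from a finite list of graded spaces if it is obtained from them by successive long exact sequences.

\begin{Lem}\label{L:Mackey}
Let $\pi,\sigma$ have finite length, and let $\tau$ be a representation of $\GL_k$ lying in finitely many Bernstein components. Then $\HH_*(\tau\rtimes\pi,\sigma)$ is glued, functorially in $\tau$, from $\Wh(\tau)\otimes\HH_*(\pi,\sigma)$ and the spaces
\begin{equation}\label{E:Error}
H_*\big(\GL_j,\nu^{1/2}\tau^{(k-j)}\otimes\lambda\big)\otimes\HH_*(\pi,\sigma'),
\end{equation}
where $1\le j\le k$ and $\lambda\boxtimes\sigma'$ runs over the composition factors of $\Jac_j\sigma$.
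\end{Lem}

\begin{proof}
First let $\tau\rtimes\pi$ live on a space of dimension $\dim W+1$. The group $G(W)$ has at most two orbits on the isotropic subspaces of dimension $k$. Combine this with the Bernstein--Zelevinsky filtration of $\tau$ on the mirabolic subgroup \cite{BZ}. One obtains a functorial filtration of $(\tau\rtimes\pi)|_{G(W)}$ with quotients
\[
\nu^{1/2}\tau^{(k-j)}\rtimes\omega_j,\qquad 0\le j\le k;
\]
see \cite[\S15]{GGP1}, \cite[\S1]{MW}, \cite[\S3.4]{Che}. Here $\omega_k$ is the restriction of $\pi$, and it is absent if the Witt index of $W$ is less than $k$. For $j<k$, $\omega_j$ is compactly induced from $\pi\otimes\mu^{-1}$ on the Bessel subgroup. Frobenius reciprocity, Shapiro's lemma and the K\"unneth formula give the claim. The $j$-th term vanishes whenever the relevant Bernstein components of $\Jac_j\sigma$ do, and this needs no finite length hypothesis.

Call $\xi=\chi_1\times\dots\times\chi_n$ \emph{auxiliary} if the $\chi_i$ are unitary characters, and no unramified twist of a $\chi_i$, its conjugate or their duals occurs among the other $\chi_{i'}$ or in the other representations involved. Such characters exist, since we can take them very ramified. We claim that
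\[
\HH_*(\xi\rtimes\pi,\sigma)\cong\HH_*(\pi,\sigma).
\]
If $\xi\rtimes\pi$ lives in dimension $\dim W+1$, this follows from the first paragraph. If it lives in smaller dimension, choose an auxiliary $\xi'$ so that $\xi'\times\xi\rtimes\pi$ lives in dimension $\dim W+1$, and compare it with both sides. It remains to treat a single character $\chi$ when $\dim V>\dim W$. Choose $\xi'$ so that $\xi'\rtimes\sigma$ lives in dimension $\dim V+1$. The cases already proved give
\[
\HH_*(\chi\rtimes\pi,\sigma)\cong\HH_*(\chi\rtimes\pi,\xi'\rtimes\sigma)\cong\HH_*(\pi,\xi'\rtimes\sigma)\cong\HH_*(\pi,\sigma).
\]

In general we reach the situation of the first paragraph by replacing $\tau$ with $\xi\times\tau$, or $\sigma$ with $\xi\rtimes\sigma$. In the first case, by the Leibniz rule, only the terms in which $\xi$ is fully differentiated contribute. In the second case, only the pieces $\lambda\boxtimes(\xi\rtimes\sigma')$ of the Jacquet modules contribute, and the claim removes $\xi$ from them.
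\end{proof}

\begin{Cor}\label{C:Peel}
Let $\tau,\pi,\sigma$ have finite length.
\begin{enumerate}
\item $\EP(\tau\rtimes\pi,\sigma)=\dim\Wh(\tau)\cdot\EP(\pi,\sigma)$.
\item $\HH_*(\tau\rtimes\pi,\sigma)\cong\Wh(\tau)\otimes\HH_*(\pi,\sigma)$ in each of these cases:
\begin{enumerate}
\item[(a)] $\tau$ is a segment, $\sigma$ is an induced module with parameter $N$, and $b(\tau,N)=0$;
\item[(b)] $\tau$ is a subquotient of a product of segments of centre $\ge0$, and $\sigma$ is tempered;
\item[(c)] $\tau$ is supported on a line which is not good, and $\sigma$ is a discrete series.
\end{enumerate}
\item \textup{(Prasad \cite{Pr2})} If $X$ and $Y$ are ordered modules induced from $\pi_0$ and $\sigma_0$, then $\HH_*(X,Y)\cong\HH_*(\pi_0,\sigma_0)$.
\end{enumerate}
\end{Cor}

\begin{proof}
The Euler characteristic of a pair of finite length representations of $\GL_j$, $j\ge1$, is zero \cite{Pr1}. This gives (1).

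The term \eqref{E:Error} vanishes unless $\lambda$ has the support of a constituent of $(\nu^{1/2}\tau^{(k-j)})^\vee$. In case (a), write $\tau^\vee=[y,x]_\rho$. These duals are the $[y-\half,v]_\rho$ with $y<v<x$, and Lemma \ref{L:Jac}(2) excludes them. In case (b) they have negative central exponent, against Casselman's criterion. In case (c) they are not good, whereas the support of $\lambda$ lies in that of a discrete parameter.

For (3), apply (2a) to the segment of largest centre among those of $X$ and $Y$, and repeat.
\end{proof}

\subsection{The tempered case}

We use the following theorems. In them $\pi$ and $\sigma$ are irreducible and tempered.

\begin{itemize}
\item[(\textbf{T.1})] $\HH_i(\pi,\sigma)=0$ for $i\ge1$ \cite[Thm.~1.1, Rmk.~4.1]{Che}, and $m(\pi,\sigma)\le1$ \cite{AGRS,GGP1}.
\item[(\textbf{T.2})] For tempered $M$ and $N$, there is a distinguished pair with these parameters on a relevant pure inner form. It is unique, up to twisting both members by $\det$ when $E=F$.
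\item[(\textbf{T.3})] If $(\pi,\sigma)$ is distinguished and $J$ is a good summand of $M$, then $\eta_\pi(J)=\gamma\cdot\varepsilon(J\otimes N)$, where
\[
\gamma=\begin{cases}1&\text{if }E\ne F,\\
\det N(-1)^{\dim J/2}&\text{if $E=F$ and $J$ is symplectic},\\
\det J(-1)^{\dim N/2}\,\omega_\sigma(-1)^{\dim J}&\text{if $E=F$ and $J$ is orthogonal}.\end{cases}
\]
\end{itemize}
Statements (\textbf{T.2}) and (\textbf{T.3}) are the local Gan--Gross--Prasad conjecture \cite[\S17]{GGP1}, with the normalizations prescribed there. They are proved in \cite{Wa,BP}, and in \cite{AG} for full orthogonal groups. Here $\omega_\sigma$ is the central character, and $\varepsilon$ is the root number, taken with an additive character trivial on $F$ if $E\neq F$.

Let $A$ and $B$ be conjugate self-dual. The value at $\half$ of the $\gamma$-factor of $A\otimes B$ is $\varepsilon(A\otimes B)(-1)^{b(A,B)}$. Hence
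\begin{equation}\label{E:gamma}
\varepsilon(A\otimes B)(-1)^{b(A,B)}\ \text{ depends only on the supports of $A$ and $B$.}
\end{equation}
Moreover, $\varepsilon((\tau+\tau^*)\otimes B)$ equals $\det(\tau\otimes B)(-1)$ if $E=F$, and $1$ otherwise.

The segment $[-q,q]_\rho$ has the same support as $[1-q,q-1]_\rho+\tau+\tau^*$, with $\tau=\rho\nu^{q-1/2}$. So (\textbf{T.3}), \eqref{E:gamma} and \eqref{E:radii} give:
\begin{itemize}
\item[(\textbf{T.4})] Suppose $(\pi,\sigma)$ is distinguished, $q\in R_\rho(M)$, $q\geq1$, $[1-q,q-1]_\rho\subset M$ and $q-\half\notin R_{\rho^\vee}(N)$. Then $\eta_\pi([-q,q]_\rho)=\eta_\pi([1-q,q-1]_\rho)$.
\end{itemize}

\subsection{Deforming a segment}

Let $\calO$ be the localization of $\C[z]$ at $z=1$. For a representation $\tau$ of $\GL_j$ put $\tau_\calO=\tau\otimes\calO$, where $g$ acts on $\calO$ by $z^{\operatorname{val}\det g}$. There is an exact sequence
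\begin{equation}\label{E:Def}
0\to\tau_\calO\xrightarrow{\,z-1\,}\tau_\calO\to\tau\to0 .
\end{equation}

\begin{Lem}\label{L:Kappa}
Let $\delta$ be a segment of centre $\ge0$. To representations $X,Y$ of finite length one can attach an integer $\kappa(\delta;X,Y)$, additive in $X$, with the following properties.
\begin{enumerate}
\item If $X$ is an induced module with parameter $M$, then
\[
\kappa(\delta;X,Y)=b(M,\delta)\,\EP(X,Y).
\]
\item If $\HH_*(X,\delta\rtimes Y)=0$, then $\HH_*(X,Y)=0$ and $\kappa(\delta;X,Y)=0$.
\item If $\HH_*(X,Y)=0$, $\kappa(\delta;X,Y)=0$, and $\HH_i(X,\delta\rtimes Y)=0$ for $i\ge2$, then $\HH_*(X,\delta\rtimes Y)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\delta'$ be a segment of $\GL_j$, and $\lambda$ a representation of finite length with a central character. The centre acts trivially on homology. So $H_i(\GL_j,\delta'_\calO\otimes\lambda)$ is killed by $\omega z^j-1$ for some $\omega\in\C^\times$, and hence by $z-1$. Let $t_i$ be its dimension. By \eqref{E:Def}, the Poincar\'e polynomial of $H_*(\GL_j,\delta'\otimes\lambda)$ is $(1+s)\sum t_is^i$. Put $\kappa_0(\delta',\lambda)=\sum(-1)^it_i$. It is an alternating sum of lengths, so it is additive in $\lambda$, and extends to all $\lambda$ of finite length.

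Suppose $\lambda=\lambda_1\times\lambda_2$ is properly induced from irreducibles. By Frobenius reciprocity and the K\"unneth formula, the Poincar\'e polynomial is zero or a product of two such polynomials. It is then divisible by $(1+s)^2$, so $\kappa_0(\delta',\lambda)=0$. Suppose instead that $\lambda$ is a segment. The polynomial is $1+s$ if $\lambda=\delta'^\vee$, because discrete series have no higher self-extensions modulo the centre \cite{Me}. Otherwise it is zero. So $\kappa_0$ equals $1$ and $0$ respectively.

Let $\delta$ be a representation of $\GL_k$, and define
\[
\kappa(\delta;X,Y)=\sum_{j=1}^k\ \sum_{\lambda\boxtimes X'}\kappa_0\big(\nu^{1/2}\delta^{(k-j)},\lambda\big)\,\EP(X',Y),
\]
where $\lambda\boxtimes X'$ runs over the composition factors of $\Jac_jX$.

For (1) we use \eqref{E:Tadic}. The terms whose first factor is a proper product contribute zero. So do the terms whose first factor is $\lambda_0$ alone, by Casselman's criterion. There remain the terms whose first factor is a head of a single $\delta_i$ or $\delta_i^*$. For them $\EP(X',Y)=\EP(\pi_0,Y)=\EP(X,Y)$, by Corollary \ref{C:Peel}(1). Write $\delta^\vee=[y,x]_\rho$. A summand $[u,v]_\rho$ has a head dual to some $\nu^{1/2}\delta^{(k-j)}$ exactly when it is counted in \eqref{E:h}, and that head is then unique. The tempered part of $M$ contributes nothing to $b(M,\delta)$. This proves (1).

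Put $T_i=\HH_i(X,\delta_\calO\rtimes Y)$. By Lemma \ref{L:Mackey}, $T_*$ is glued from $\calO\otimes\HH_*(X,Y)$ and $\calO$-modules of finite length. Hence $T_i$ is finitely generated, of rank $\dim\HH_i(X,Y)$. If all these ranks are zero, then
\[
\sum(-1)^i\operatorname{length}T_i=\kappa(\delta;X,Y).
\]
From \eqref{E:Def} we get exact sequences
\[
0\to T_i/(z-1)T_i\to\HH_i(X,\delta\rtimes Y)\to T_{i-1}[z-1]\to0 .
\]
In (2), Nakayama's lemma gives $T_*=0$, and the assertion follows. In (3), each $T_i$ has finite length, and $T_i[z-1]=0$ for $i\ge1$. So $T_i=0$ for $i\ge1$, and $T_0$ has length $\kappa=0$.
\end{proof}

\section{Proof of the main theorem I: the holomorphic case}

In this section $L(s,M\otimes N)$ has no pole at $s=\half$.

\subsection{Higher homology}

\begin{Prop}\label{P:Hol}
Let $\pi,\sigma$ be irreducible with $b(M,N)=0$. Then $\HH_i(\pi,\sigma)=0$ for $i\ge1$.
\end{Prop}

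\begin{proof}
Fix the two groups, and argue by descending induction on $i\geq 1$, for all pairs with $b=0$ at once. Embed $\pi$ and $\sigma$ in induced modules $X$ and $Y$ with parameters $M$ and $N$, induced from $\pi_0$ and $\sigma_0$. Corollary \ref{C:Peel}(2a) removes all the segments, in any order. Hence $\HH_i(X,Y)\cong\HH_i(\pi_0,\sigma_0)=0$ by (\textbf{T.1}).

By Lemma \ref{L:Closure}, all constituents of $(X\boxtimes Y)/(\pi\boxtimes\sigma)$ have $b=0$. So this quotient has no homology in degree $i+1$. The long exact sequence gives $\HH_i(\pi,\sigma)=0$.
\end{proof}

Consequently, if all constituents of $X\boxtimes Y$ have $b=0$, then
\begin{equation}\label{E:Count}
\EP(X,Y)=\sum m(\pi',\sigma'),
\end{equation}
where $\pi'\boxtimes\sigma'$ runs over the composition factors.

\subsection{Shortening tempered parameters}

Let $[w,q]_\rho$ be good for $G$, with $0\le w<q$. For a tempered $M$, let $M^\flat$ be obtained by replacing each good summand $[-p,p]_\rho$ with $w<p\le q$ by $[-w,w]_\rho$. A \emph{$(w,q)$-product} is a product of representations $\rho\nu^t$ from the support of $[w,q]_\rho$, with repetitions allowed.

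Let $\sigma$ be tempered with $R_{\rho^\vee}(N)\cap(w,q)=\varnothing$. If $\tau$ is a $(w,q)$-product and $\pi'$ is irreducible tempered, then \eqref{E:radii} and Lemma \ref{L:Closure} show that \eqref{E:Count} applies to $\tau\rtimes\pi'$ and $\sigma$. With Corollary \ref{C:Peel}(1) this gives
\begin{equation}\label{E:Count2}
\sum_{\pi''}m(\pi'',\sigma)=m(\pi',\sigma)\le1,
\end{equation}
where $\pi''$ runs over the composition factors of $\tau\rtimes\pi'$.

\begin{Lem}\label{L:Lower}
Let $(\pi,\sigma)$ be a distinguished tempered pair with $R_{\rho^\vee}(N)\cap(w,q)=\varnothing$. Then $\pi$ is a constituent of $\tau\rtimes\pi^\flat$, where $\tau$ is a $(w,q)$-product, $\pi^\flat$ is tempered with parameter $M^\flat$, and $(\pi^\flat,\sigma)$ is distinguished.
\end{Lem}

\begin{proof}
Suppose that $p\in R_\rho(M)\cap(w,q]$. If $[-p,p]_\rho$ occurs at least twice in $M$, then $\pi$ is a summand of some $[-p,p]_\rho\rtimes\pi''$. It is therefore a constituent of
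\[
\rho\nu^{p-1/2}\times\rho\nu^{p-1/2}\rtimes\big([1-p,p-1]_\rho\rtimes\pi''\big).
\]
If it occurs once, write $\pi$ as a summand of $\tau_0\rtimes\pi_d$, where $\tau_0$ is a product of segments of centre zero and $\pi_d$ is a discrete series. The parameter of $\pi_d$ contains $[-p,p]_\rho$, and $(\pi_d,\sigma)$ is distinguished by Corollary \ref{C:Peel}(3). By (\textbf{T.4}) and (\textbf{L.2}), $\pi_d$ embeds in $\rho\nu^{p-1/2}\rtimes\pi_d'$ with $\pi_d'$ tempered. So $\pi$ is a constituent of $\rho\nu^{p-1/2}\rtimes(\tau_0\rtimes\pi_d')$.

In both cases $\pi$ is a constituent of $\tau_1\rtimes\pi_1$, with $\tau_1$ a $(w,q)$-product and $\pi_1$ irreducible tempered. In the parameter of $\pi_1$, one or two copies of $[-p,p]_\rho$ have been replaced by $[1-p,p-1]_\rho$. By \eqref{E:Count2}, $(\pi_1,\sigma)$ is distinguished, so we can repeat the argument.
\end{proof}

\subsection{Basic case}

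\begin{Prop}\label{P:Basic}
Let $\pi_0,\sigma_0$ be irreducible tempered, with parameters $M_0,N_0$. Let $\delta=[w,q]_\rho$ be good, with $|w|<q$. Suppose that operation \textup{(B)} or \textup{(C)} applies to $\delta$ in $M=\delta+\delta^*+M_0$, and that $b(M,N_0)=0$. Then
\[
\HH_*(L(\delta;\pi_0),\sigma_0)=0 .
\]
\end{Prop}

\begin{proof}
Put $L=L(\delta;\pi_0)$. By Proposition \ref{P:Hol}, we need only show that $(L,\sigma_0)$ is not distinguished. Suppose that it is. By \eqref{E:radii} we have $R_{\rho^\vee}(N_0)\cap(|w|,q)=\varnothing$. We apply the previous subsection to the interval $(|w|,q)$.

Let $\delta_0=[w,-w]_\rho$ in case (B), and let $\delta_0$ be empty in case (C). Then $L$ is a constituent of $\tau_0\rtimes\pi_2$, where $\tau_0$ is a $(|w|,q)$-product and $\pi_2$ is a summand of $\delta_0\rtimes\pi_0$. The parameter of $\pi_2$ is $M_2=M_0+2\delta_0$, and $(\pi_2,\sigma_0)$ is distinguished by \eqref{E:Count2}. By Lemma \ref{L:Lower}, $L$ is a constituent of $\tau\rtimes\pi_2^\flat$ for some $(|w|,q)$-product $\tau$, and $(\pi_2^\flat,\sigma_0)$ is distinguished.

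The operation turns $M$ into a parameter $\delta_1+\delta_1^*+M_1>M$ with $M_1$ tempered. Here $\delta_1$ is empty in case (B), and $\delta_1=[w,p]_\rho$ in case (C). In both cases $M_1^\flat=M_2^\flat$. By (\textbf{T.2}), there is a distinguished pair $(\pi_1,\sigma_1)$ with parameters $(M_1,N_0)$ on some relevant pure inner form. Lemma \ref{L:Lower} gives a distinguished pair $(\pi_1^\flat,\sigma_1)$ with parameters $(M_2^\flat,N_0)$. By the uniqueness in (\textbf{T.2}) we may assume, after a twist by $\det$, that $(\pi_1^\flat,\sigma_1)=(\pi_2^\flat,\sigma_0)$.

Thus, in the Grothendieck group, $\delta_1\rtimes\pi_1$ is contained in $\tau'\rtimes\pi_2^\flat$ for a $(|w|,q)$-product $\tau'$. Comparing supports, we see that $\tau'$ and $\tau$ have the same factors. Since $\EP(\delta_1\rtimes\pi_1,\sigma_0)=1$, \eqref{E:Count} shows that some constituent of $\delta_1\rtimes\pi_1$ is distinguished with $\sigma_0$. Its parameter is $>M$, so it is not $L$. Hence $\tau\rtimes\pi_2^\flat$ has two distinguished constituents, which contradicts \eqref{E:Count2}.
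\end{proof}

\section{Proof of the main theorem II: the general case}

We now allow poles. The main step is the following one-sided statement.

\begin{Prop}\label{P:OneSide}
Let $\pi$ be irreducible, with non-generic parameter $M$. Let $Y=\delta_1\times\dots\times\delta_r\rtimes\sigma_0$ be an ordered module with parameter $N$, where $\sigma_0$ is a discrete series. If $b(M,N)=b(M^\gen,N)$, then $\HH_*(\pi,Y)=0$.
\end{Prop}

\subsection{First reductions}

For $M'\ge M$ and a summand $J$ of $N$ we have $b(M,J)\ge b(M',J)\ge b(M^\gen,J)$. So the hypothesis implies
\begin{equation}\label{E:Const}
b(M',J)=b(M,J)\qquad\text{for all $M'\ge M$ and all summands $J$ of $N$.}
\end{equation}
We argue by induction on $(\dim V,\,r,\,a(M))$, ordered lexicographically.

Let $\pi'$ be a constituent of $K(\pi)$. If its parameter is not generic, then $\HH_*(\pi',Y)=0$ by induction. If its parameter is generic, then $\pi'$ is a standard module, and we call it a \emph{generic constituent}. By Corollary \ref{C:Peel}(3) and (\textbf{T.1}), standard modules have no higher homology against $Y$. Hence $K(\pi)$ and $S(\pi)$ have none, and
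\begin{equation}\label{E:Amp}
\HH_i(\pi,Y)=0\qquad\text{for } i\ge2 .
\end{equation}

Suppose $r\ge1$, and write $Y=\delta_1\rtimes Y'$. By \eqref{E:Const} and induction, $\HH_*(\pi,Y')=0$. Express $\pi$ as a combination of standard modules with parameters $\ge M$. Then Lemma \ref{L:Kappa}(1) and \eqref{E:Const} give
\[
\kappa(\delta_1;\pi,Y')=b(M,\delta_1)\,\EP(\pi,Y')=0 .
\]
By \eqref{E:Amp} and Lemma \ref{L:Kappa}(3), $\HH_*(\pi,Y)=0$.

So from now on $Y=\sigma_0$ is a discrete series. The next lemma trades it for a representation which produces no pole.

\begin{Lem}\label{L:Trade}
Let $\pi'$ have parameter $M^\gen$, and suppose that $(\pi',\sigma_0)$ is distinguished. Then there is a tempered $\sigma_1$, with parameter $N_1$, such that $b(M,N_1)=0$ and $(\pi',\sigma_1)$ is distinguished.
\end{Lem}

\begin{proof}
The representation $\pi'$ is a standard module, induced from a tempered $\pi_0'$. By Corollary \ref{C:Peel}(3), the two are distinguished with the same tempered representations.

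Let $J$ be a summand of $N$ with $b(M,J)>0$, and write $J^\vee=[-c,c]_\rho$. The line of $\rho\nu^c$ is good for $G$. Put $n_t=n_{\rho,t}(M)$, so that $n_t=n_{-t}$. By \eqref{E:Const}, \eqref{E:h} and Lemma \ref{L:Ops},
\[
r_{J^\vee}(M)=r_{J^\vee}(M^\gen)=n_{c'}
\]
for some $c'\in c+\Z$ with $0\le c'\le c$. We have $c'<c$, because $b(M,J)>0$.

The equality says that every summand of $M$ or $M^\gen$ whose support contains $\rho\nu^{c'}$ also contains $\rho\nu^{\pm c}$. It follows that $b(M,[-c',c']_{\rho^\vee})=0$ and $R_\rho(M^\gen)\cap(c',c)=\varnothing$.

Apply Lemma \ref{L:Lower} to $(\pi_0',\sigma_0)$, with the two sides exchanged and the segment $[c',c]_{\rho^\vee}$. It replaces $J$, and possibly other summands, by $[-c',c']_{\rho^\vee}$, and it preserves distinction. The new parameter is tempered, has only good summands, and satisfies \eqref{E:Const}. It has fewer summands with $b(M,\cdot)>0$. We conclude by repeating this step.
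\end{proof}

\subsection{Induction step}

Let $\pi_0$ be the tempered representation from which $S(\pi)$ is induced, and $M_0$ its parameter. By Lemma \ref{L:Ops}, some operation applies to $M$. We attach to it a representation $Q$.

In case (A), we can write $S(\pi)=\delta_1\times\delta_2\rtimes X$ in the Grothendieck group, with $X$ an induced module. If $\delta_1$ or $\delta_2$ has centre zero, it is not good, and we use (\textbf{L.1}) for this. Put $Q=L(\delta_1,\delta_2)\rtimes X$.

In cases (B) and (C), write $S(\pi)=\tau\times\delta\rtimes\pi_0$ in the Grothendieck group, where $\tau$ is the product of the other segments. Put $L=L(\delta;\pi_0)$ and $Q=\tau\rtimes L$. In case (C) we choose $p$ as small as possible.

In every case, Lemma \ref{L:Closure} shows that $S(\pi)-Q$ is a sum of irreducibles with parameters $>M$. So $\pi$ occurs once in $Q$, and all other constituents of $Q$ are constituents of $K(\pi)$.

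We claim that no generic constituent of $Q$ is distinguished with $\sigma_0$. Otherwise, take $\sigma_1$ as in Lemma \ref{L:Trade}. Then $\EP(Q,\sigma_1)\ge1$ by \eqref{E:Count}. But $\EP(Q,\sigma_1)=0$ by Corollary \ref{C:Peel}(1), together with Proposition \ref{P:Basic} in cases (B) and (C). This proves the claim.

Hence every constituent of $Q$ other than $\pi$ has zero homology against $\sigma_0$, and
\[
\HH_*(\pi,\sigma_0)\cong\HH_*(Q,\sigma_0).
\]
In case (A) the right side vanishes by Corollary \ref{C:Peel}(2b) or (2c). In the other cases it equals $\HH_*(L,\sigma_0)$, by (2b).

In case (B), \eqref{E:Const} and \eqref{E:radii} give $b(\delta+\delta^*,N)=0$. So Proposition \ref{P:Basic} finishes the proof.

In case (C), \eqref{E:Const} and \eqref{E:radii} give
\begin{equation}\label{E:Gap}
R_{\rho^\vee}(N)\cap(p,q)=\varnothing .
\end{equation}
If $w=p$, Proposition \ref{P:Basic} applies again. Suppose $w<p$. Since $p$ is minimal, Lemma \ref{L:Ops} shows that the operation turns the parameter of $L$ into a generic one, namely
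\begin{equation}\label{E:Mgen}
[w,p]_\rho+[-p,-w]_\rho+\big(M_0-[-p,p]_\rho+[-q,q]_\rho\big).
\end{equation}
By \eqref{E:Gap} it does not change $b(\cdot,N)$. So $L$ satisfies the hypothesis of Proposition \ref{P:OneSide}. If $\tau$ is non-empty, we are done by induction on $\dim V$.

\subsection{The remaining case}

We are left with $\pi=L([w,q]_\rho;\pi_0)$, where $0<w<p<q$, \eqref{E:Gap} holds, and $M^\gen$ is \eqref{E:Mgen}. Put
\[
\delta'=[w,p]_\rho,\qquad\delta''=[p,q]_\rho,\qquad L'=L(\delta'';\pi_0).
\]
Then $S(\pi)$ is a quotient of $\delta'\times\delta''\rtimes\pi_0$. By Proposition \ref{P:Basic} and Corollary \ref{C:Peel}(2b),
\begin{equation}\label{E:Aux}
\HH_*(\delta'\rtimes L',\sigma_0)\cong\HH_*(L',\sigma_0)=0 .
\end{equation}

For a representation $Z$ of finite length, let $D(Z)$ be the sum of the $Z'$ such that $\delta'^*\boxtimes Z'$ is a composition factor of a Jacquet module of $Z$. Let $X$ be tempered, or a subquotient of $\delta''\rtimes\pi_0$. The exponents of $\delta'^*$ are negative, and differ from those of $\delta''^*$. By \eqref{E:Tadic} and \eqref{E:Cas}, no non-trivial $\GL$-factor of a Jacquet module of $X$ is supported inside the support of $\delta'^*$. Tadi\'c's formula therefore gives
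\[
D(\delta'\rtimes X)=X .
\]

We have $\pi\hookrightarrow\delta'^*\times\delta''^*\rtimes\pi_0$. By Frobenius reciprocity, $D(\pi)$ contains a non-zero submodule of $\delta''^*\rtimes\pi_0$, and so contains $L'$. But $D(\delta'\rtimes K(L'))=K(L')$ does not contain $L'$. Thus $\pi$ is not a constituent of $\delta'\rtimes K(L')$, and it must be a quotient of $\delta'\rtimes L'$. By \eqref{E:Aux}, $\HH_0(\pi,\sigma_0)=0$.

By \eqref{E:Mgen}, the generic constituents of $S(\pi)$ have the form $\delta'\rtimes\pi_j$ with $\pi_j$ tempered. List them with multiplicity. Applying $D$, we see that $\sum_j\pi_j$ is contained in $\delta''\rtimes\pi_0$. By \eqref{E:Gap} and \eqref{E:Count},
\[
\EP(K(\pi),\sigma_0)=\sum_jm(\pi_j,\sigma_0)\le\EP(\delta''\rtimes\pi_0,\sigma_0)=\EP(S(\pi),\sigma_0).
\]
So $\EP(\pi,\sigma_0)\ge0$. On the other hand, \eqref{E:Amp} and the vanishing of $\HH_0$ give $\EP(\pi,\sigma_0)=-\dim\HH_1(\pi,\sigma_0)$. Hence $\HH_*(\pi,\sigma_0)=0$. This proves Proposition \ref{P:OneSide}.

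\subsection{End of the proof}

Suppose that $e(M,N)=0$. If $M$ and $N$ are generic, then $\pi$ and $\sigma$ are standard modules, and Corollary \ref{C:Peel}(3) and (\textbf{T.1}) apply. Otherwise we may assume by symmetry that $M$ is not generic.

Let $\sigma'$ be irreducible with parameter $N'\ge N$. Both $b(M,N')$ and $b(M^\gen,N')$ lie between $b(M^\gen,N^\gen)$ and $b(M,N)$, so they are equal. By (\textbf{L.1}), $S(\sigma')$ is a direct summand of an ordered module induced from a discrete series. Proposition \ref{P:OneSide} gives $\HH_*(\pi,S(\sigma'))=0$. By Lemma \ref{L:Closure} and induction on $a(N')$, we get $\HH_*(\pi,\sigma')=0$. Taking $\sigma'=\sigma$ proves Theorem \ref{T:Main}(1).

For (2), consider the kernel of $S(\pi)\boxtimes S(\sigma)\to\pi\boxtimes\sigma$. The source has no higher homology, so Lemma \ref{L:Closure} gives, for $i\ge1$,
\begin{equation}\label{E:Shift}
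\HH_i(\pi,\sigma)\ne0\ \Longrightarrow\ \HH_{i-1}(\pi',\sigma')\ne0\ \text{ for a pair with }(M',N')>(M,N).
\end{equation}
Iterating, we find a chain of $i$ parameters starting at $(M,N)$, each carrying a pair with non-zero higher homology. By part (1), each has positive excess. In particular the last one is not generic. Since $a(\cdot)+a(\cdot)$ strictly decreases along the chain, $i\le a(M)+a(N)$. This proves Theorem \ref{T:Main}.

\section{Proof of the converse}

We now prove Theorem \ref{T:Converse}. All relevant pure inner forms are allowed. By (\textbf{T.2}) and Corollary \ref{C:Peel}(1), any pair of parameters is realized by standard modules $X,Y$ with $\EP(X,Y)=1$.

We may assume that $b(M,N)>b(M^\gen,N)$; if not, we replace $M$ by $M^\gen$ and exchange the two sides. So $N$ has a summand $J$ with
\begin{equation}\label{E:Jump}
b(M,J)>b(M^\gen,J).
\end{equation}
Replacing $J$ by $J^*$ does not change the difference, so we may assume that $J$ has centre $\ge0$. Under the last hypothesis of the theorem, the same reduction applied to $M_{np}$ and $N_{np}$ gives a $J$ which is not good.

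Suppose that the first assertion fails. By \eqref{E:Shift}, we then have
\begin{equation}\label{E:Hyp}
\HH_*(\pi',\sigma')=0\ \text{ whenever $(M',N')\ge(M,N)$ is not generic.}
\end{equation}
There are two cases.

\medskip
\noindent$\bullet$ \textit{Case 1: $J+J^*\subset N$.} Choose standard modules $X$ and $Y$ with parameters $M$ and $N-J-J^*$, such that $\EP(X,Y)=1$. Let $\pi'$ be a constituent of $X$ with non-generic parameter. By \eqref{E:Hyp} and Lemma \ref{L:Closure}, $\HH_*(\pi',J\rtimes Y)=0$. By Lemma \ref{L:Kappa}(2), $\EP(\pi',Y)=\kappa(J;\pi',Y)=0$. The other constituents are standard modules with parameter $M^\gen$. Lemma \ref{L:Kappa}(1) now gives
\[
b(M,J)=\kappa(J;X,Y)=b(M^\gen,J)\,\EP(X,Y)=b(M^\gen,J),
\]
which contradicts \eqref{E:Jump}.

\medskip
\noindent$\bullet$ \textit{Case 2: $J+J^*\not\subset N$.} Then $J$ is good and has centre zero, say $J^\vee=[-c,c]_\rho$. Pass from $M$ to $M^\gen$ by a sequence of operations, using (B) whenever it is available. Operations (B) and (C) raise $r_{J^\vee}$ by at most one. When (B) is not available, an operation (A) on a good line involves only segments with positive exponents and their duals, so it does not change $r_{J^\vee}$. Hence some $M'\ge M$ satisfies
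\[
b(M',J)=b(M^\gen,J)+1 .
\]

Choose standard modules $X$ and $Y$ with parameters $M'$ and $N$, such that $\EP(X,Y)=1$. Let $Y$ be induced from $\sigma_0$. By \eqref{E:Hyp}, some constituent $X'$ of $X$ with parameter $M^\gen$ has $\EP(X',Y)\neq0$. Thus $\EP(X,\sigma_0)=\EP(X',\sigma_0)=1$.

In the standard modules $X$ and $X'$, twist every inducing segment by a power of $\nu$ so that its centre becomes zero. This changes neither the Euler characteristic against $\sigma_0$, nor the action of $-1$, nor the root number against $J$. The two resulting representations are sums of tempered ones, and each has a summand distinguished with $\sigma_0$. Apply (\textbf{T.3}) to $\eta_{\sigma_0}(J)$ for these two pairs. The sign $\gamma$ is the same for both, so
\[
\varepsilon(M'\otimes J)=\varepsilon(M^\gen\otimes J).
\]
This contradicts \eqref{E:gamma}, and the first assertion is proved.

\medskip
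Finally, suppose that $J$ is not good, so that $J+J^*\subset N$. Only operations of type (A) can change $b(\cdot,J)$. By \eqref{E:Jump}, there is such an operation, from some $M'\ge M$ to $M''$, with $b(M',J)>b(M'',J)$. Let $\delta_1,\delta_2$ be its segments. Choose standard modules $X$ and $Y$ with parameters $M'-\delta_1-\delta_2-\delta_1^*-\delta_2^*$ and $N-J-J^*$, such that $\EP(X,Y)=1$. Put $Q=L(\delta_1,\delta_2)\rtimes X$. By Lemma \ref{L:Kappa}(1),
\[
\kappa(J;Q,Y)=b(M',J)-b(M'',J)\ne0 .
\]
So $\HH_*(Q,J\rtimes Y)\ne0$ by Lemma \ref{L:Kappa}(2), while $\EP(Q,J\rtimes Y)=0$ by Corollary \ref{C:Peel}(1). Some pair of constituents therefore has homology in a positive degree. By \eqref{E:Shift}, some pair with parameter $\ge(M,N)$ has $\HH_1\ne0$. Its parameter is not generic, by Theorem \ref{T:Main}. This proves Theorem \ref{T:Converse}.

\end{document}
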